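\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Manifolds of small regular genus]
{Manifolds of small regular genus\\ and the genus of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regular genus of closed PL manifolds by means of the face numbers of their crystallizations.
For every $n\geq 6$, we prove that an $n$-manifold whose regular genus exceeds the rank of its fundamental group by less than $(n^2-n-4)/2$ is a connected sum of sphere bundles over the circle, and that this bound is best possible.
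We also determine the regular genus of every product of two spheres and of every real projective space.
\end{abstract}

\maketitle

\section{Introduction}

The genus of a surface and the Heegaard genus of a $3$-manifold have a common extension to all dimensions, the regular genus of Gagliardi \cite{Ga}.
Two basic problems about it are to classify the manifolds of small genus and to compute the genus of standard manifolds.
Both have been studied at length in dimensions $4$ and $5$.
We treat them in arbitrary dimension.

Throughout, an \textit{$n$-manifold} is a closed connected PL manifold of dimension $n\geq 3$.
We put $d=n+1$ and $[d]=\{1,\dots,d\}$.
A \textit{$d$-colored graph} is a finite connected loopless multigraph $\Lambda$ whose edges are colored by $[d]$ so that each color forms a perfect matching.
Take one $n$-simplex for each vertex of $\Lambda$, and color its vertices bijectively by $[d]$.
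For each edge of color $i$, glue the two corresponding simplices along the faces opposite to color $i$, respecting colors.
We say that $\Lambda$ \textit{represents} $M$ if the resulting simplicial cell complex is PL homeomorphic to $M$.
If, in addition, $\Lambda$ stays connected when any one color is deleted, then $\Lambda$ is a \textit{crystallization} of $M$.
Every manifold has a crystallization; see \cite{FGG}.

Let $\varepsilon$ be a cyclic order of the colors.
Attaching a disk to $\Lambda$ along every $2$-colored cycle whose colors are consecutive in $\varepsilon$ gives a closed surface $F_\varepsilon$.
Let $\rho_\varepsilon(\Lambda)=1-\chi(F_\varepsilon)/2$.
The \textit{regular genus} of $M$ is
$$\G(M)=\min\{\rho_\varepsilon(\Lambda): \Lambda \mbox{ is a crystallization of $M$, and $\varepsilon$ is a cyclic order}\}.$$
It is at least the rank $\rk \pi_1(M)$, the least number of generators of $\pi_1(M)$.
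The following results of \cite{FG} and \cite{CG} are our starting point.

\begin{theorem}[Ferri--Gagliardi, Casali--Gagliardi]
\label{known}
\
\begin{itemize}
\item[(1)] The sphere $S^n$ is the only $n$-manifold of regular genus $0$.
\item[(2)] An orientable $5$-manifold of regular genus $g\leq 7$ is a connected sum of $g$ copies of $S^1\times S^4$. Moreover, $\G(S^2\times S^3)=8$.
\end{itemize}
\end{theorem}

In dimension $4$, the manifolds whose genus equals the rank of the fundamental group are the connected sums of sphere bundles over the circle, and the difference of the two numbers is never $1$ (see \cite{CM} and \cite{BC}).
For $n\geq 6$, as far as we know, the classification had reached only genus one (see the introduction of \cite{AB}).
Our main result extends it to a range that grows quadratically with the dimension.

\begin{theorem}
\label{main}
Let $M$ be an $n$-manifold with $n\geq 6$, and let $m=\rk\pi_1(M)$.
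The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\G(M)<m+(n^2-n-4)/2$.
\item[(2)] $\G(M)=m$.
\item[(3)] $M$ is PL homeomorphic to a connected sum of $m$ bundles over $S^1$ with fiber $S^{n-1}$.
\end{itemize}
For all $n\geq 6$ and $m\geq 0$, there is an $n$-manifold $M$ with $\rk\pi_1(M)=m$ and $\G(M)=m+(n^2-n-4)/2$.
\end{theorem}

Here the empty connected sum is $S^n$.
In particular, for $n\geq 6$ and each integer $1\leq g<(n^2-n-4)/2$, there are exactly two $n$-manifolds of regular genus $g$, one orientable and one not.

The threshold in Theorem \ref{main} is the genus of $S^2\times S^{n-2}$.
The problem of finding the genus of a product of spheres has its own history.
Gagliardi and Grasselli \cite{GG} constructed colored graphs for products.
Cristofori \cite{Cr} obtained upper bounds for all products of two spheres and conjectured a value for $\G(S^2\times S^l)$, which Spaggiari \cite{Sp} disproved.
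To our knowledge, when both factors have dimension at least $2$, the exact value was known only for $S^2\times S^2$ and $S^2\times S^3$.
Let
$$w(n,k)=(n+1)\binom{n-2}{k-1}-\binom nk .$$
Thus $w(n,1)=1$ and $w(n,2)=(n^2-n-4)/2$.

\begin{theorem}
\label{product}
For $n\geq 3$ and $1\leq k\leq n-1$, one has $\G(S^k\times S^{n-k})=w(n,k)$.
\end{theorem}

Our method comes from Murai's work \cite{Mu} on face vectors of simplicial cell decompositions.
His idea is to cancel dipoles in a crystallization until the $h''$-vector, which measures the face numbers in excess of those forced by homology, is as small as possible.
We show that the regular genus equals a weighted sum of Betti numbers plus a nonnegative combination of the colored refinements of the $h''$-numbers.
It follows that Murai's graphs minimize the genus, and that small genus forces certain color-selected subcomplexes to be as simple as possible.
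The same argument gives an analogue of Theorem \ref{main} for each threshold $w(n,k)$ (Theorem \ref{skeleton}), the genus of $\RR P^n$ (Theorem \ref{projective}), and an exponential lower bound for aspherical manifolds (Theorem \ref{aspherical}).

In section 2, we collect the inequalities for flag $h$-numbers that we need.
In section 3, we express the genus in terms of these numbers.
Theorem \ref{product} is proved in section 4, and Theorem \ref{main} in section 5.
Section 6 deals with real projective spaces and aspherical manifolds.

\section{Inequalities for flag $h$-numbers}

The results of this section are essentially known.
We include the short proofs because we need them for cell complexes.

Let $\Lambda$ be a $d$-colored graph representing an $n$-manifold $M$, and identify $M$ with the associated cell complex $P$.
For $S\subset[d]$, write $\bar S=[d]\setminus S$.
Let $f_S$ be the number of cells of $P$ whose vertices have exactly the colors in $S$, with $f_\emptyset=1$.
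Equivalently, $f_S$ is the number of connected components of the spanning subgraph of $\Lambda$ formed by the edges with colors in $\bar S$.
The \textit{flag $h$-numbers} $h_S$ are defined by
\begin{equation}
\label{fh}
f_S=\sum_{T\subset S}h_T\qquad(S\subset[d]).
\end{equation}
Let $P_S$ be the subcomplex of cells all of whose colors lie in $S$.
It has dimension $|S|-1$, and inclusion--exclusion gives
\begin{equation}
\label{hchi}
h_S=(-1)^{|S|-1}\tilde\chi(P_S),
\end{equation}
where $\tilde\chi=\chi-1$.

A map is \textit{$j$-connected} if it induces isomorphisms on $\pi_i$ for $i<j$ and a surjection on $\pi_j$.

\begin{lemma}
\label{connected}
Let $\emptyset\neq S\subsetneq[d]$.
Then $P_S$ is a deformation retract of $M\setminus P_{\bar S}$, and the inclusion $P_S\to M$ is $(|S|-1)$-connected.
\end{lemma}

\begin{proof}
The barycentric coordinates $t_1,\dots,t_d$, indexed by the colors, are well defined on $M$, and $P_{\bar S}$ is the set where $t_i=0$ for all $i\in S$.
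On its complement, shrink the coordinates $t_i$ with $i\notin S$ to zero and renormalize.
This is the required deformation.
Since $P_{\bar S}$ has codimension $|S|$, general position shows that $M\setminus P_{\bar S}\to M$ is $(|S|-1)$-connected.
\end{proof}

Fix a field $K$ and let $\beta_j=\dim_K H_j(M;K)$.
Put $b_0=1$ and
$$b_s=\sum_{j=1}^{s-1}(-1)^{s-1-j}\beta_j\qquad(1\leq s\leq d).$$
Then $b_1=0$ and $b_k+b_{k+1}=\beta_k$ for $0\leq k\leq n$.
We define
$$h''_S=h_S-b_{|S|}.$$
For $1\leq s\leq n$, the sum of the $h''_S$ with $|S|=s$ is the number $h''_s$ of Novik \cite{No}, which is nonnegative by Novik--Swartz \cite{NS}.
For part (i) below in the setting of balanced simplicial complexes, see \cite{JMNS}.
Part (ii) is the flag Dehn--Sommerville relation of Swartz \cite{Sw}, and for part (iii) see Klee \cite{Kl}.

\begin{theorem}
\label{flag}
Let $\eta=\chi(M)-\chi(S^n)$.
\begin{itemize}
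\item[(i)] $h''_S\geq 0$ for all $S$, and $h''_\emptyset=h''_{[d]}=0$.
\item[(ii)] $h_{\bar S}=h_S+(-1)^{n-|S|}\eta$ for all $S$.
\item[(iii)] If $|S|=2$, then $h_S\geq\rk\pi_1(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The cases $S=\emptyset$ and $S=[d]$ are immediate from (\ref{hchi}).
Otherwise let $s=|S|$.
By Lemma \ref{connected}, the map $\tilde H_j(P_S;K)\to\tilde H_j(M;K)$ is bijective for $j<s-1$ and surjective for $j=s-1$.
Since $\dim P_S=s-1$, equation (\ref{hchi}) gives $h_S\geq b_s$.

(ii) Poincar\'e--Lefschetz duality over $\FF_2$ and Lemma \ref{connected} give
$$\chi(M)-\chi(P_{\bar S})=(-1)^n\chi(P_S).$$
This also holds for $S=\emptyset$ and $S=[d]$, since $\chi(M)=0$ when $n$ is odd.
Hence $\tilde\chi(P_{\bar S})=\eta-(-1)^n\tilde\chi(P_S)$.
Multiply by $(-1)^{n-|S|}$ and use (\ref{hchi}).

(iii) The complex $P_S$ is a connected graph.
Its fundamental group is free of rank $h_S$ and surjects onto $\pi_1(M)$.
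\end{proof}

\section{How to read the genus from face numbers}

Let $\Lambda$ and $M$ be as in section 2, and fix a cyclic order $\varepsilon$.
Rename the colors so that $\varepsilon=(1,2,\dots,d)$, and read colors modulo $d$.
For $S\subset[d]$, let
$$c(S)=|\{j\in[d]: j\notin S,\ j+1\in S\}|.$$
Thus $c(\emptyset)=c([d])=0$.
For every other $S$, the number $c(S)$ counts the maximal cyclic intervals in $S$, so $c(S)\geq 1$.

\begin{lemma}
\label{genus}
One has $2\rho_\varepsilon(\Lambda)=2+\sum_{S\subset[d]}(c(S)-1)h_S$.
\end{lemma}

\begin{proof}
By (\ref{fh}), the subgraph of $\Lambda$ with colors in $J$ has $\sum_{S\cap J=\emptyset}h_S$ components.
Taking $J=\emptyset$, $J=\{j\}$ and $J=\{j,j+1\}$, we count the vertices, edges and faces of $F_\varepsilon$.
The coefficient of $h_S$ in $\chi(F_\varepsilon)$ is therefore
$$1-|\{j:j\notin S\}|+|\{j:j\notin S,\ j+1\notin S\}|=1-c(S).\qedhere$$
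\end{proof}

\begin{lemma}
\label{weights}
\
\begin{itemize}
\item[(i)] For any real numbers $x_0,\dots,x_d$,
$$\sum_{S\subset[d]}(c(S)-1)x_{|S|}=\sum_{k=0}^n w(n,k)(x_k+x_{k+1}).$$
\item[(ii)] $w(n,k)=w(n,n-k)$, $w(n,0)=-1$, and
$$1=w(n,1)<w(n,2)<\dots<w(n,\lfloor n/2\rfloor).$$
\item[(iii)] If $n\geq 8$, then $w(n,3)\geq 2w(n,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j$, exactly $\binom{n-1}{s-1}$ sets of size $s$ contain $j+1$ but not $j$.
Hence, by Pascal's rule,
$$\sum_{|S|=s}(c(S)-1)=(n+1)\binom{n-1}{s-1}-\binom{n+1}{s}=w(n,s)+w(n,s-1).$$
Since $w(n,-1)=w(n,n+1)=0$, this proves (i).
Next, write
$$w(n,k)=\binom nk\left(\frac{(n+1)\,k(n-k)}{n(n-1)}-1\right).$$
Both factors are invariant under $k\mapsto n-k$, and both are positive and increasing for $1\leq k\leq n/2$.
This gives (ii).
It also gives $w(n,3)\geq\frac{n-2}{3}\,w(n,2)$ for $n\geq 6$, which implies (iii).
\end{proof}

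\begin{theorem}
\label{formula}
For every field $K$ and every cyclic order $\varepsilon$,
$$2\rho_\varepsilon(\Lambda)=1-\beta_n+\sum_{k=1}^{n-1}w(n,k)\beta_k+\sum_{\emptyset\neq S\subsetneq[d]}(c(S)-1)h''_S.$$
In particular, $\G(M)\geq\frac12\sum_{k=1}^{n-1}w(n,k)\beta_k$.
\end{theorem}

\begin{proof}
Substitute $h_S=b_{|S|}+h''_S$ in Lemma \ref{genus}, and apply Lemma \ref{weights}(i) with $x_s=b_s$.
The terms $k=0$ and $k=n$ contribute $-1-\beta_n$, which gives the formula.
The inequality follows from $\beta_n\leq 1$ and Theorem \ref{flag}(i).
\end{proof}

We call a graph $\Lambda$ representing $M$ \textit{perfect} if its number of vertices is
$$2+\sum_{k=1}^{n-1}\binom nk\dim H_k(M;\FF_2).$$
The first step of the next proof is the counting argument of \cite[Lemma 6.2]{Mu}.

\begin{corollary}
\label{perfect}
If $M$ is represented by a perfect graph $\Lambda$, then $\Lambda$ is a crystallization and, for every $\varepsilon$,
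$$\G(M)=\rho_\varepsilon(\Lambda)=\frac12\sum_{k=1}^{n-1}w(n,k)\dim H_k(M;\FF_2).$$
\end{corollary}

\begin{proof}
Take $K=\FF_2$, so that $\beta_0=\beta_n=1$.
The number of vertices of $\Lambda$ is
$$\sum_S h_S=\sum_{s=0}^d\binom ds b_s+\sum_S h''_S=\sum_{k=0}^n\binom nk\beta_k+\sum_S h''_S.$$
Since $\Lambda$ is perfect, Theorem \ref{flag}(i) forces $h''_S=0$ for all $S$.
In particular $f_{\{i\}}=1+b_1=1$ for all $i$, so $\Lambda$ is a crystallization.
Now apply Theorem \ref{formula}.
\end{proof}

\section{Proof of Theorem \ref{product}}

Gagliardi and Grasselli \cite{GG} represent $S^k\times S^{n-k}$ by a graph with $4\binom nk$ vertices.
Murai found a sequence of $\binom nk-1$ dipole cancellations in this graph.
Each of them removes two vertices and preserves the PL type.
The outcome is the next result \cite[section 6]{Mu}.

\begin{theorem}[Murai]
\label{murai}
For $1\leq k\leq n-1$, the manifold $S^k\times S^{n-k}$ is represented by a $d$-colored graph with $2+2\binom nk$ vertices.
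\end{theorem}

\begin{proof}[Proof of Theorem \ref{product}]
The graph of Theorem \ref{murai} is perfect.
By Corollary \ref{perfect}, the genus is $\frac12\big(w(n,k)+w(n,n-k)\big)=w(n,k)$.
\end{proof}

For example, $\G(S^2\times S^4)=13$, $\G(S^3\times S^3)=22$ and $\G(S^4\times S^4)=110$.
The values $w(4,2)=4$ and $w(5,2)=8$ agree with the known ones.

For Theorem \ref{main} we also need the non-orientable bundle over the circle, whose genus is known \cite{GV}.

\begin{example}
\label{bundle}
Take vertices $v_i$ for $i\in\ZZ$, where $v_i$ has color $i$ modulo $d$.
The simplices $\{v_{i+1},\dots,v_{i+d}\}$ triangulate $\RR\times B^{n-1}$, and the double of this complex along its boundary is $\RR\times S^{n-1}$.
Divide the double by the shift $v_i\mapsto v_{i+d}$, or by this shift composed with the exchange of the two halves.
The quotients are the two $S^{n-1}$-bundles over $S^1$.
Each has $2d=2+2n$ facets, so both bundles are represented by perfect graphs.
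\end{example}

\begin{proposition}
\label{sum}
If $M_1$ and $M_2$ are represented by perfect graphs, then so is every connected sum $M_1\#M_2$, and $\G(M_1\#M_2)=\G(M_1)+\G(M_2)$.
\end{proposition}

\begin{proof}
Delete one vertex from each graph and join the loose edges of equal color.
The new graph represents a connected sum, and each connected sum arises from a suitable choice of the two vertices \cite{FGG}.
The number of vertices minus $2$ is additive under this operation, and so is $\dim H_k(-;\FF_2)$ for $1\leq k\leq n-1$.
Hence the new graph is perfect, and Corollary \ref{perfect} applies.
\end{proof}

\begin{corollary}
\label{sharp}
Let $M_0$ be a connected sum of $m$ bundles over $S^1$ with fiber $S^{n-1}$.
Then $\G(M_0)=m$ and $\G\big(M_0\#(S^k\times S^{n-k})\big)=m+w(n,k)$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

Betti numbers alone cannot give Theorem \ref{main}, because they may fail to detect the fundamental group and the higher homotopy groups.
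We replace them by invariants of the subcomplexes $P_S$.

\subsection{A sharper lower bound}\

Let $\Lambda$ be a crystallization of $M$, and let $m=\rk\pi_1(M)$.
Put
$$e_s=\min\{h_S:|S|=s\}\quad(0\leq s\leq d),\qquad \nu_k=e_k+e_{k+1}\quad(0\leq k\leq n).$$
We have $e_0=1$, and $e_1=0$ because $\Lambda$ is a crystallization.

\begin{lemma}
\label{nu}
\
\begin{itemize}
\item[(i)] $\nu_k=\nu_{n-k}\geq\dim H_k(M;\FF_2)$ for all $k$, and $\nu_1\geq m$.
\item[(ii)] If $n$ is even, then $\nu_{n/2}\equiv\chi(M)$ mod $2$.
\item[(iii)] For every $\varepsilon$,
$$\rho_\varepsilon(\Lambda)\geq\nu_1+\sum_{2\leq j<n/2}w(n,j)\nu_j+\tfrac12\,w(n,n/2)\,\nu_{n/2},$$
where the last term is omitted if $n$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
Theorem \ref{flag}(ii) gives $e_{d-s}=e_s+(-1)^{n-s}\eta$.
Adding the cases $s=k$ and $s=k+1$ gives $\nu_{n-k}=\nu_k$.
For even $n$, the case $s=n/2$ gives $\nu_{n/2}=2e_{n/2}\pm\eta$, which proves (ii).
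By Theorem \ref{flag}(i) we have $\nu_k\geq b_k+b_{k+1}=\beta_k$, and by Theorem \ref{flag}(iii) we have $\nu_1=e_2\geq m$.
This proves (i).

We have $h_S\geq e_{|S|}$ for all $S$.
Equality holds for $S=\emptyset$ and $S=[d]$, the only sets for which $c(S)-1$ is negative.
Hence Lemmas \ref{genus} and \ref{weights} give
$$2\rho_\varepsilon(\Lambda)\geq 2+\sum_{k=0}^n w(n,k)\nu_k=\sum_{k=1}^{n-1}w(n,k)\nu_k,$$
where we used $\nu_0=\nu_n=1$.
Pairing $k$ with $n-k$ gives (iii).
\end{proof}

For $n=4$ we have $\nu_2=2e_2+\chi(M)-2$, so (iii) recovers the inequality $\G(M)\geq 2\chi(M)+5m-4$ of Basak and Casali \cite{BC}.

For $1\leq j\leq n-1$, choose a set $S$ with $|S|=j+1$ and $h_S=e_{j+1}$, and let $X_j=P_S$.
Then $X_j$ is a finite $j$-dimensional complex, and $X_j\to M$ is $j$-connected.
By (\ref{hchi}),
\begin{equation}
\label{difference}
\nu_j=(-1)^j\big(\chi(X_j)-\chi(X_{j-1})\big)\qquad(2\leq j\leq n-1).
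\end{equation}
The complexes $X_j$ need not be nested.

\subsection{Skeleta with equal Euler characteristics}\

We use two classical theorems.
\begin{itemize}
\item[(M)] (Magnus \cite{Ma}) If a group has a presentation with $r+t$ generators and $t$ relators, and can be generated by $r$ elements, then it is free of rank $r$.
\item[(K)] (Kaplansky \cite{Ka}) For any group $\pi$, a surjective endomorphism of a finitely generated free $\ZZ\pi$-module is injective.
\end{itemize}

\begin{lemma}
\label{upgrade}
Let $j\geq 2$, and let $X$ and $Y$ be finite CW-complexes with $\dim X\leq j-1$, $\dim Y\leq j$ and $\chi(X)=\chi(Y)$.
Suppose that $f:X\to M$ is $(j-1)$-connected and $g:Y\to M$ is $j$-connected.
Then $f$ is $j$-connected.
\end{lemma}

\begin{proof}
Since $g$ is $j$-connected and $\dim X\leq j$, there is a cellular map $u:X\to Y$ with $gu\simeq f$.
The map $u$ is $(j-1)$-connected.
It is enough to show that $u$ is a homotopy equivalence.

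We first check that $u$ induces an isomorphism on $\pi_1$.
This is clear if $j\geq 3$.
If $j=2$, then $\pi_1(X)$ is free of rank $r=1-\chi(X)$ and surjects onto $\pi_1(Y)$.
As $\chi(Y)=1-r$, the $2$-complex $Y$ gives a presentation of $\pi_1(Y)$ with $r$ more generators than relators.
By (M), the group $\pi_1(Y)$ is free of rank $r$.
Finitely generated free groups are Hopfian, so the surjection is an isomorphism.

Let $\pi=\pi_1(Y)$, and let $C$ be the algebraic mapping cone of the chain map induced by $u$ on universal covers.
It is a complex of finitely generated free $\ZZ\pi$-modules in degrees $0,\dots,j$.
Its homology vanishes in degrees less than $j$.
Thus the sequence
$$0\to H_j(C)\to C_j\to C_{j-1}\to\dots\to C_0\to 0$$
is exact and splits, and
$$H_j(C)\oplus C_{j-1}\oplus C_{j-3}\oplus\cdots\ \cong\ C_j\oplus C_{j-2}\oplus\cdots.$$
Since $\chi(X)=\chi(Y)$, this reads $H_j(C)\oplus(\ZZ\pi)^a\cong(\ZZ\pi)^a$ for some $a$.
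By (K), $H_j(C)=0$.
Whitehead's theorem now shows that $u$ is a homotopy equivalence.
\end{proof}

\begin{theorem}
\label{skeleton}
Let $M$ be an $n$-manifold with even Euler characteristic, and let $2\leq k\leq n/2$.
If
$$\G(M)<\rk\pi_1(M)+w(n,k),$$
then there is an $(n-k)$-connected map $X\to M$ from a finite complex $X$ of dimension $k-1$.
\end{theorem}

\begin{proof}
Choose $\Lambda$ and $\varepsilon$ with $\rho_\varepsilon(\Lambda)=\G(M)$.
Suppose that $\nu_j>0$ for some $k\leq j\leq n/2$.
If $j=n/2$, then $\nu_j\geq 2$ by Lemma \ref{nu}(ii).
So in all cases Lemma \ref{nu}(iii) gives $\G(M)\geq m+w(n,j)\geq m+w(n,k)$, a contradiction.
By symmetry, $\nu_j=0$ for all $k\leq j\leq n-k$.

By (\ref{difference}), the complexes $X_{k-1},X_k,\dots,X_{n-k}$ all have the same Euler characteristic.
The inclusion of $X=X_{k-1}$ in $M$ is $(k-1)$-connected.
Apply Lemma \ref{upgrade} with $Y=X_j$ for $j=k,k+1,\dots,n-k$ in turn.
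\end{proof}

The conclusion implies $H_k(M;\ZZ)=0$.
Hence Corollary \ref{sharp} shows that the threshold is best possible for all $n$, $k$ and all values of the rank.

\subsection{Identification of the manifold}\

We need the following special case of the splitting theorem in \cite[Theorem 1]{Cp}.

\begin{theorem}[Cappell]
\label{cappell}
Let $f:M\to N$ be a homotopy equivalence of $n$-manifolds with $n\geq 6$, and let $\Sigma\subset N$ be a closed, simply connected, two-sided PL submanifold of codimension one.
Suppose that $\pi_1(N)$ has no element of order two and has trivial Whitehead group.
Then $f$ is homotopic to a map $f'$, transverse to $\Sigma$, which restricts to homotopy equivalences $f'^{-1}(\Sigma)\to\Sigma$ and $M\setminus f'^{-1}(\Sigma)\to N\setminus\Sigma$.
\end{theorem}

The hypothesis on $\pi_1(N)$ holds for free groups \cite{St}.
We also use the PL Poincar\'e theorem: a PL homotopy sphere of dimension at least $5$ is PL homeomorphic to the standard sphere.

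\begin{lemma}
\label{free}
Let $M$ be an $n$-manifold with $n\geq 6$.
Suppose that $\pi_1(M)$ is free of rank $m$ and that $\pi_j(M)=0$ for $2\leq j\leq n-2$.
Then $M$ is PL homeomorphic to a connected sum of $m$ bundles over $S^1$ with fiber $S^{n-1}$.
\end{lemma}

\begin{proof}
We use induction on $m$.
If $m=0$, then $M$ is a homotopy sphere by Poincar\'e duality, and we are done.

Let $m\geq 1$, and let $x_1,\dots,x_m$ be a basis of $\pi=\pi_1(M)$.
Let $N$ be a connected sum of $m$ bundles, the $i$th of which is orientable exactly when $x_i$ preserves orientation.
Then $\pi_1(N)$ is identified with $\pi$, compatibly with the orientation characters, and $\pi_j(N)=0$ for $2\leq j\leq n-2$.
The Hurewicz theorem and Poincar\'e duality give
$$\pi_{n-1}(M)\cong H_{n-1}(\widetilde M)\cong H^1(M;\ZZ\pi)\cong H^1(\pi;\ZZ\pi),$$
where the module structure on the last two groups is twisted by the orientation character.
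The same holds for $N$.
So there is an isomorphism of $\ZZ\pi$-modules $\theta:\pi_{n-1}(N)\to\pi_{n-1}(M)$.

Up to homotopy, $N$ is obtained by attaching one $n$-cell to a wedge $Z$ of $m$ circles and $m$ spheres of dimension $n-1$.
The module $\pi_{n-1}(Z)$ is free on the classes $z_1,\dots,z_m$ of these spheres.
Let $q:\pi_{n-1}(Z)\to\pi_{n-1}(N)$ be the natural surjection.
Map $Z$ to $M$ by sending the $i$th circle to $x_i$ and the $i$th sphere to $\theta q(z_i)$.
This map induces $\theta q$ on $\pi_{n-1}$, so it kills the attaching class of the $n$-cell and extends to a map $N\to M$.
The extension induces isomorphisms on $\pi_1$ and on $\pi_{n-1}$.
Both universal covers are non-compact $(n-2)$-connected $n$-manifolds, so their reduced homology is concentrated in degree $n-1$.
Hence $N\to M$ is a homotopy equivalence.

Apply Theorem \ref{cappell} to a homotopy inverse, taking for $\Sigma$ a fiber of one of the summands of $N$.
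We obtain a two-sided non-separating homotopy $(n-1)$-sphere in $M$.
It is a PL sphere because $n-1\geq 5$.
Cutting along it and capping off with two balls, we find that $M=M'\#B$, where $B$ is an $S^{n-1}$-bundle over $S^1$.

Since $\pi_1(M')*\ZZ\cong\pi$, the group $\pi_1(M')$ is free of rank $m-1$.
The punctured manifold $M\setminus\{\mathrm{pt}\}$ is homotopy equivalent to $(M'\setminus\{\mathrm{pt}\})\vee S^1\vee S^{n-1}$, which retracts to its first summand.
Removing a point does not change $\pi_j$ for $j\leq n-2$.
Therefore $\pi_j(M')=0$ for $2\leq j\leq n-2$, and the induction hypothesis applies to $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{sharp} gives the implication (3) $\Rightarrow$ (2) and, with $k=2$, the last assertion.
The implication (2) $\Rightarrow$ (1) is trivial.

Assume (1), that is, $\G(M)<m+w(n,2)$.
Choose $\Lambda$ and $\varepsilon$ with $\rho_\varepsilon(\Lambda)=\G(M)$.
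We claim that $\chi(M)$ is even.
This is clear if $n$ is odd.

Suppose that $n\geq 8$ is even and $\chi(M)$ is odd.
Then $\nu_{n/2}\geq 1$ by Lemma \ref{nu}(ii).
Lemmas \ref{nu}(iii) and \ref{weights} give
$$\G(M)\geq m+\tfrac12 w(n,n/2)\geq m+\tfrac12 w(n,3)\geq m+w(n,2),$$
a contradiction.

Suppose that $n=6$.
Lemma \ref{nu}(iii) forces $\nu_2=0$, so $H^2(M;\FF_2)=0$ by Lemma \ref{nu}(i).
The third Wu class of $M$ is the product of its first two Stiefel--Whitney classes, so it vanishes.
Thus the cup product pairing on $H^3(M;\FF_2)$ is alternating as well as nondegenerate, and this space has even dimension.
By Poincar\'e duality, $\chi(M)$ is even.
The claim follows.

Theorem \ref{skeleton} with $k=2$ now gives an $(n-2)$-connected map from a finite graph to $M$.
Hence $\pi_1(M)$ is free and $\pi_j(M)=0$ for $2\leq j\leq n-2$.
Lemma \ref{free} gives (3).
\end{proof}

\section{Real projective spaces and aspherical manifolds}

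We close with two further applications of the same inequalities.

\subsection{The genus of $\RR P^n$}\

Summing the definition of $w(n,k)$ over $k$ gives
\begin{equation}
\label{total}
\frac12\sum_{k=1}^{n-1}w(n,k)=\frac{(n+1)2^{n-2}-(2^n-2)}{2}=1+(n-3)2^{n-3}.
\end{equation}

\begin{theorem}
\label{projective}
For $n\geq 3$, one has $\G(\RR P^n)=1+(n-3)2^{n-3}$.
Moreover, the regular genus of a connected sum of real projective spaces, products of two spheres and sphere bundles over the circle is the sum of the genera of its summands.
\end{theorem}

\begin{proof}
As in \cite[section 7]{Mu}, divide the boundary of the $(n+1)$-dimensional cross polytope by the antipodal map.
Give color $i$ to the two vertices on the $i$th axis.
The quotient is $\RR P^n$, and it has $2^n=2+\sum_{k=1}^{n-1}\binom nk$ facets, so its dual graph is perfect.
Apply Corollary \ref{perfect}, equation (\ref{total}) and Proposition \ref{sum}.
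\end{proof}

\subsection{Aspherical manifolds}\

The next bound requires no assumption on Betti numbers.

\begin{theorem}
\label{aspherical}
Every aspherical $n$-manifold $M$ satisfies $\G(M)\geq 1+(n-3)2^{n-3}$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a crystallization of $M$.
By Lemma \ref{nu}(iii) and (\ref{total}), it suffices to show that $\nu_j\geq 1$ for $1\leq j\leq n/2$.
We have $\nu_1\geq 1$ because $\pi_1(M)$ is nontrivial.
Suppose that $\nu_j=0$ for some $2\leq j\leq n/2$.
By (\ref{difference}) and Lemma \ref{upgrade}, the inclusion $X_{j-1}\to M$ is $j$-connected.
The universal cover of $X_{j-1}$ is then $(j-1)$-connected and $(j-1)$-dimensional, hence contractible.
So $X_{j-1}$ is homotopy equivalent to $M$, which contradicts $H_n(M;\FF_2)\neq 0$.
\end{proof}

\begin{remark}
The Gurau degree of a $d$-colored graph is the sum of the numbers $\rho_\varepsilon$ over the $n!/2$ cyclic orders, taken up to reversal.
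It governs the $1/N$ expansion of colored tensor models (see \cite{CCDG}).
Theorem \ref{formula} holds for every graph representing $M$, and a perfect graph attains the bound for all cyclic orders at once.
So for each manifold $M$ in Theorem \ref{projective}, the least Gurau degree of a graph representing $M$ is $\frac{n!}{2}\G(M)$.
\end{remark}

Theorem \ref{main} does not describe the manifolds that lie exactly on its threshold.

\begin{problem}
For $n\geq 6$, classify the $n$-manifolds $M$ with $\G(M)=\rk\pi_1(M)+w(n,2)$.
In particular, for which $n$ does the nontrivial $S^{n-2}$-bundle over $S^2$ have regular genus $w(n,2)$?
\end{problem}

\end{document}
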